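\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage{titlesec}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\titleformat{\section}{\bfseries}{\thesection}{1em}{}
\titleformat{\subsection}{\itshape}{\thesubsection}{1em}{}

\newcommand{\real}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\io}{\int_\Omega}
\newcommand{\ipo}{\int_{\partial\Omega}}
\newcommand{\vrt}{\vartheta}
\newcommand{\on}{^{(n)}}
\newcommand{\Pl}{\Phi_{log}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A short existence proof for degenerate diffusion\\ with hysteresis-dependent permeability}
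\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The mass balance in an unsaturated porous medium degenerates when saturation and pressure are linked by a Preisach operator. Gavioli and Krej\v c\'\i\ proved that for convexifiable operators it has a solution with time derivative in $L\log L$, also when the permeability depends on the saturation. We give a short self-contained proof, based on the maximum principle, one integral estimate, and the Rellich theorem. It yields somewhat more regularity and needs no compatibility conditions on the initial flux.
\end{abstract}

\section{Introduction}\label{intr}

Capillary hysteresis leads to two difficulties which lie outside Visintin's classical theory \cite{vis} of parabolic equations with hysteresis. The saturation rate does not control the pressure rate near turning points, and the hysteresis enters the permeability. Early treatments of the second effect regularized the constitutive law, see e.\,g.\ \cite{bavi} and the references in \cite{perme}. Gavioli and Krej\v c\'\i\ overcame the first difficulty in \cite{colli} by convexification, and both together in \cite{perme}.

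The problem solved in \cite{perme} is to find a pressure $u$ and a saturation $s$ such that
\begin{align}
s_t&=\dive\big(\kappa(x,s)\nabla u\big),\quad s=G[u] &&\text{in } Q=\Omega\times(0,T),\label{pde}\\
-\kappa(x,s)\nabla u\cdot\nu&=\gamma(x)(u-u^*) &&\text{on }\partial\Omega\times(0,T),\label{bc}\\
u(\cdot,0)&=u_0 &&\text{in }\Omega.\label{ic}
\end{align}
Here $\Omega\subset\real^N$ is a bounded Lipschitz domain with outer normal $\nu$, $G$ is a Preisach operator, $\kappa$ and $\gamma$ are the permeabilities of the body and of its boundary, and $u^*$ is the outer pressure. The subsequent papers \cite{gravi,speed} extend the model and reuse the convexity and compactness arguments of \cite{perme}. We know of no other proof.

Our purpose is to reach the existence theorem of \cite{perme} by a shorter route. We keep its implicit time discretization and its central idea, which is to test the time increment of the equation by a bounded function of the convexified pressure rate. Lemma~\ref{lconv} below is a one-step variant of the convexity inequality \cite[Proposition~3.6]{colli}, and estimates of this type go back to the work presented in \cite{book}. The savings come from four observations.
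\begin{enumerate}
\item The convexity estimate closes by itself. Its error term $\io|\nabla u|^2\dd x$ is bounded \emph{linearly} by $\io|u_t|\dd x$, while its good term is superlinear in $u_t$. The Preisach energy inequality is therefore not needed.
\item A bounded test function sees only the $L^1$-norms of the initial residuals. The backward time step of \cite{colli,perme} disappears, and so do the compatibility conditions which serve to construct it.
\item The test function $(1-1/|v|)^+\sign v$ produces exactly the logarithm in the theorem, and the convexity inequality comes down to comparing two chord slopes.
\item Compactness in $L^1(\Omega;C[0,T])$ follows from the Rellich theorem by averaging over short time intervals. This replaces the anisotropic Hilbert and Orlicz space embeddings of \cite[Sections~4--6]{perme}. The hysteresis terms then converge pointwise, without interpolation error estimates.
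\end{enumerate}
In addition, the usual Stampacchia truncation takes the place of Hilpert's inequality. No result of \cite{colli,perme,gravi,speed} is used in the proofs. Apart from the existence of the play operator, which is part of the definition of $G$, we rely only on textbook functional analysis and Sobolev space theory.

Section~\ref{stat} contains the definitions and the statement of Theorem~\ref{main}. The discrete problem is solved and estimated in Section~\ref{disc}. Section~\ref{comp} provides the compactness lemma, and the limit is taken in Section~\ref{proo}.

\section{Statement of the problem}\label{stat}

We understand \eqref{pde}--\eqref{bc} in the weak sense: $s=G[u]$ a.\,e.\ in $Q$, and for a.\,e.\ $t\in(0,T)$ and all $\vrt\in W^{1,2}(\Omega)\cap L^\infty(\Omega)$,
\begin{equation}\label{weak}
\io\big(s_t\vrt+\kappa(x,s)\nabla u\cdot\nabla\vrt\big)\dd x+\ipo\gamma(u-u^*)\vrt\dd\sigma=0.
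\end{equation}
The operator $G$ is built from plays as in \cite{book,perme}.

\begin{definition}\label{dpr}
An \emph{initial memory} is a function $\lambda:\Omega\times[0,\infty)\to\real$ such that, for some $\Lambda,\bar\lambda>0$,
\begin{equation}\label{lam}
\lambda(x,r)=0\ \text{ for } r\ge\Lambda,\qquad
|\lambda(x_1,r_1)-\lambda(x_2,r_2)|\le\bar\lambda|x_1-x_2|+|r_1-r_2|.
\end{equation}
An \emph{input} is a function $u\in L^1(\Omega;W^{1,1}(0,T))$ with $u(\cdot,0)=\lambda(\cdot,0)$. Its \emph{play} with threshold $r>0$ is the solution $\xi^r(x,\cdot)\in W^{1,1}(0,T)$ of
\begin{equation}\label{play}
|u-\xi^r|\le r,\qquad \xi^r_t\,(u-\xi^r-z)\ge0\ \text{ a.\,e.\ for all } |z|\le r,\qquad \xi^r(x,0)=\lambda(x,r).
\end{equation}
The \emph{Preisach operator} with measurable density $\rho\ge0$ and offset $\bar G\in\real$ is
\begin{equation}\label{prei}
G[u](x,t)=\bar G+\int_0^\infty\!\int_0^{\xi^r(x,t)}\rho(x,r,y)\dd y\dd r.
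\end{equation}
It is \emph{regular} if $\rho$ is bounded away from zero on bounded sets and, for some $\rho_1,\bar\rho>0$,
\begin{equation}\label{rho}
\rho\le\rho_1,\qquad|\rho(x_1,r,y)-\rho(x_2,r,y)|\le\bar\rho\,|x_1-x_2|.
\end{equation}
\end{definition}

Note that \eqref{lam} implies $|\lambda|\le\Lambda$. The next facts are classical, see \cite[Chapter~II]{book}, and we include their short proof.

\begin{proposition}\label{pplay}
Let $G$ be regular, let $U\ge\Lambda$, and let $u,\tilde u$ be inputs with values in $[-U,U]$. At a.\,e.\ $x\in\Omega$ we have $\xi^r\equiv0$ for $r\ge U$, and
\begin{equation}\label{lip}
\max_{[0,T]}|G[u]-G[\tilde u]|\le\rho_1U\max_{[0,T]}|u-\tilde u|.
\end{equation}
If $u(x,\cdot)$ is monotone on $[a,b]$, then
\begin{equation}\label{mono}
\xi^r(t)=\min\big\{u(t)+r,\max\{\xi^r(a),u(t)-r\}\big\}\quad\text{for } t\in[a,b].
\end{equation}
\end{proposition}

\begin{proof}
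Put $\delta=\max_{[0,T]}|u-\tilde u|$. Whenever $\xi^r-\tilde\xi^r>\delta$, we have $-r\le u-\xi^r<\tilde u-\tilde\xi^r\le r$, so that \eqref{play} gives $\xi^r_t\le0\le\tilde\xi^r_t$ at almost all such times. Hence $(\xi^r-\tilde\xi^r-\delta)^+$ is nonincreasing and stays zero. By symmetry, $|\xi^r-\tilde\xi^r|\le\delta$. In particular, on any time interval the play is determined by its input and its initial value. The zero function for $r\ge U$ and the right-hand side of \eqref{mono} satisfy the inequalities in \eqref{play} and have the correct initial values, so they coincide with $\xi^r$. Now \eqref{lip} follows from \eqref{prei}.
\end{proof}

By \eqref{mono}, on a time interval where the input is monotone, the output of a Preisach operator at $x$ is a continuous nondecreasing function $B$ of the current input value. One calls $B$ an \emph{ascending} or \emph{descending branch}, according to the direction of the input.

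\begin{definition}\label{dconv}
A regular Preisach operator $G$ is \emph{convexifiable} if for each $U>0$ we can write $G[u]=P[g(u)]$ for all inputs with values in $[-U,U]$, where
\begin{itemize}
\item[{\rm(i)}] $g:[-U,U]\to[-U,U]$ is of class $C^2$, $g(0)=0$, and $0<g_*\le g'\le g^*$;
\item[{\rm(ii)}] $P$ is a Preisach operator which is \emph{uniformly counterclockwise convex} on $[-U,U]$. This means that for some $\beta>0$, independent of $x$ and of the input, $B(w)-\beta w^2$ is convex for every ascending branch $B$ of $P$, and $B(w)+\beta w^2$ is concave for every descending one.
\end{itemize}
\end{definition}

This is \cite[Definition~2.3]{perme}, with uniform convexity written out as in \cite[Section~3]{gravi}. We make two assumptions on the data.

\begin{hypothesis}\label{hdata}
The function $\kappa:\Omega\times\real\to\real$ is Lipschitz continuous, and $0<\kappa_*\le\kappa\le\kappa^*$. On the boundary, $0\le\gamma\in L^\infty(\partial\Omega)$, $\ipo\gamma\dd\sigma>0$, $|u^*|\le U^*$ a.\,e.\ for a constant $U^*$, and $u^*_t\in L^2(\partial\Omega\times(0,T))$.
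\end{hypothesis}

\begin{hypothesis}\label{hini}
We have $u_0=\lambda(\cdot,0)\in W^{2,\infty}(\Omega)$.
\end{hypothesis}

\begin{theorem}\label{main}
Assume Hypotheses~\ref{hdata} and~\ref{hini}, let $G$ be convexifiable, and put $\Pl(y)=y\log(1+y)$. Then Problem \eqref{weak}, \eqref{ic} with $s=G[u]$ has a solution $u\in L^\infty(Q)$ such that
\begin{equation}\label{reg1}
\int_Q\big(\Pl(|u_t|)+\Pl(|s_t|)\big)\dd x\dd t<\infty,
\end{equation}
so that $u_t$ and $s_t$ lie in the Orlicz space $L^{\Pl}(Q)$. Moreover,
\begin{equation}\label{reg2}
\nabla u\in L^\infty(0,T;L^2(\Omega;\real^N)),\qquad s_t\in L^\infty(0,T;L^1(\Omega)).
\end{equation}
\end{theorem}

Theorem~\ref{main} contains \cite[Theorem~2.6]{perme}, where $\nabla u\in L^2(Q;\real^N)$ stands in place of \eqref{reg2}. It is further assumed there that $u_0$ satisfies \eqref{bc}, and that the depth and orientation of the initial memory match the divergence of the initial flux. The memory conditions are meant to prevent the process from starting at a turning point, but in the class \eqref{reg1} such a start is harmless. For example, if $\rho\equiv1$ and $\lambda\equiv0$, then $G[u]=\bar G+u^2/2$ for increasing inputs. The equation $G[u]_t=1$ is then solved by $u=\sqrt{2t}$, whose derivative is unbounded but belongs to $L^{\Pl}(0,T)$.

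\section{Time discretization}\label{disc}

Fix $U=\max\{U^*,\Lambda\}$ and the corresponding $g,P,\beta$. For $n\in\mathbb N$ put $\tau=T/n$ and $t_i=i\tau$. Constants denoted by $C$ or $C'$ depend only on the data, and never on $n$. Given $y_0,\dots,y_n$, we write $\hat y$ for the piecewise linear function with $\hat y(t_i)=y_i$, and $\bar y$ for the function equal to $y_i$ on $(t_{i-1},t_i]$. Since $u^*\in C([0,T];L^2(\partial\Omega))$, the values $u_i^*=u^*(\cdot,t_i)$ are well defined and $|u_i^*|\le U$.

With the notation
\begin{gather*}
s_i=G[\hat u](\cdot,t_i),\qquad q_i=\frac{s_i-s_{i-1}}{\tau},\\
A_i(\vrt)=\io\kappa(x,s_i)\nabla u_i\cdot\nabla\vrt\dd x+\ipo\gamma(u_i-u_i^*)\vrt\dd\sigma,
\end{gather*}
the discrete problem is to find $u_1,\dots,u_n\in W^{1,2}(\Omega)$ such that
\begin{equation}\label{dis}
\io q_i\vrt\dd x+A_i(\vrt)=0\qquad\text{for all }\vrt\in W^{1,2}(\Omega),\quad i=1,\dots,n.
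\end{equation}
No equation is imposed for $i=0$. The function $s_0$ is Lipschitz continuous by \eqref{lam} and \eqref{rho}, so $J=\kappa(x,s_0)\nabla u_0$ belongs to $W^{1,\infty}(\Omega;\real^N)$. For $\vrt\in W^{1,2}(\Omega)$ with $|\vrt|\le1$, Green's formula therefore gives
\begin{equation}\label{A0}
|A_0(\vrt)|\le\io|\dive J|\dd x+\ipo|J\cdot\nu+\gamma(u_0-u_0^*)|\dd\sigma\le C.
\end{equation}

\subsection{Solvability and uniform upper bounds}

\begin{lemma}\label{lex}
Problem \eqref{dis} has a solution such that, a.\,e.\ in $\Omega$ and for $i=1,\dots,n$,
\begin{equation}\label{bounds}
|u_i|\le U,\qquad(s_i-s_{i-1})(u_i-u_{i-1})\ge0,\qquad|s_i-s_{i-1}|\le\rho_1U|u_i-u_{i-1}|.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $u_0,\dots,u_{i-1}$ are known and bounded by $U$. By Proposition~\ref{pplay}, any choice of $u_i$ with $|u_i|\le U$ gives $s_i=S(x,u_i)$, where
\[
S(x,z)=\bar G+\int_0^U\!\int_0^{\min\{z+r,\,\max\{\xi^r(x,t_{i-1}),\,z-r\}\}}\rho(x,r,y)\dd y\dd r\quad\text{for }|z|\le U.
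\]
Put $S(x,z)=S(x,\pm U)$ for $\pm z>U$. Then $S$ is bounded, it is nondecreasing and $\rho_1U$-Lipschitz in $z$, and $S(x,u_{i-1})=s_{i-1}$. Thus the last two inequalities in \eqref{bounds} will follow from the first.

For $z\in L^2(\Omega)$, let $\mathcal Tz$ be the solution $u_i$ of the linear problem obtained from \eqref{dis} by replacing $s_i$ with $S(x,z)$. Since $\ipo\gamma\dd\sigma>0$, we have the Poincar\'e inequality
\begin{equation}\label{poin}
\|y\|_{W^{1,2}(\Omega)}^2\le C\Big(\kappa_*\io|\nabla y|^2\dd x+\ipo\gamma y^2\dd\sigma\Big).
\end{equation}
By the Lax--Milgram lemma, $\mathcal T$ is well defined and maps $L^2(\Omega)$ into a closed ball of $W^{1,2}(\Omega)$, with radius depending on $\tau$. This ball is convex and compact in $L^2(\Omega)$. If $z_k\to z$ in $L^2(\Omega)$, the coefficients of the linear problem converge boundedly in measure, so every weak limit point of $\mathcal Tz_k$ in $W^{1,2}(\Omega)$ equals $\mathcal Tz$. Hence $\mathcal T$ is continuous in $L^2(\Omega)$, and Schauder's theorem provides a fixed point $u_i$.

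Test its equation by $y=(u_i-U)^+$. Where $y>0$, we have $S(x,u_i)\ge s_{i-1}$ in $\Omega$ and $u_i-u_i^*\ge y$ on $\partial\Omega$. The right-hand side of \eqref{poin} is therefore nonpositive, and $u_i\le U$. Testing by $\min\{u_i+U,0\}$ gives $u_i\ge-U$ in the same way. Consequently $s_i=S(x,u_i)$, and $u_i$ solves \eqref{dis}.
\end{proof}

\subsection{Convexity estimate}

Put $w_i=g(u_i)$ and, for $i\ge1$, $v_i=(w_i-w_{i-1})/\tau\in W^{1,2}(\Omega)$. Then $v_i$ has the sign of $u_i-u_{i-1}$, and \eqref{bounds} gives
\begin{equation}\label{slope}
|u_i-u_{i-1}|\le C\tau|v_i|,\qquad q_i=a_iv_i\quad\text{with }\ 0\le a_i\le C,
\end{equation}
where we take $a_i=0$ if $v_i=0$. We also set $v_0=q_0=a_0=0$. Define
\[
f(v)=\begin{cases}0&\text{for }|v|\le1,\\ \sign v-1/v&\text{for }|v|>1,\end{cases}
\qquad F(v)=\int_0^vf(y)\dd y=(|v|-1)^+-\log^+|v|.
\]
The function $f$ is odd, nondecreasing and Lipschitz continuous, with $|f|\le1$. Its primitive $F$ is convex and nonnegative, and
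\begin{equation}\label{fF}
vf(v)=F(v)+\log^+|v|,\qquad|v|\le2F(v)+2.
\end{equation}
The convexity of the branches is used only in the following pointwise inequality.

\begin{lemma}\label{lconv}
For $i=1,\dots,n$ we have a.\,e.\ in $\Omega$
\begin{equation}\label{conv}
(q_i-q_{i-1})f(v_i)\ge a_iF(v_i)-a_{i-1}F(v_{i-1})+\beta\tau|v_i|\log^+|v_i|.
\end{equation}
\end{lemma}

\begin{proof}
Fix $x$. For $v_i=0$ the claim is obvious. Changing the signs of all $w_j$ and $s_j$ preserves both sides of \eqref{conv} and interchanges the two conditions in Definition~\ref{dconv}\,(ii). We may thus assume that $v_i>0$. Put $b=a_{i-1}$ if $v_{i-1}>0$, and $b=0$ otherwise. In both cases $0\le b\le a_{i-1}$ and $q_{i-1}\le bv_{i-1}$.

The input $g(\hat u)$ of $P$ increases on $[t_{i-2},t_i]$ in the first case, and on $[t_{i-1},t_i]$ in the second. Let $B$ be the ascending branch on this interval, so that $s_j=B(w_j)$ at its nodes. The right derivative of $B$ at $w_{i-1}$ is at least $b$. In the first case this holds because $B$ is convex and $b$ is the slope of the preceding chord, and in the second because $B$ is nondecreasing. The convexity of $B(w)-\beta w^2$ now gives
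\[
a_i\tau v_i=B(w_i)-B(w_{i-1})\ge b\tau v_i+\beta(\tau v_i)^2,\qquad\text{that is,}\qquad a_i-b\ge\beta\tau v_i.
\]
Since $F$ lies above its tangent at $v_i$, \eqref{fF} yields $v_{i-1}f(v_i)\le F(v_{i-1})+\log^+v_i$. As $f(v_i)\ge0$, we conclude that
\[
(q_i-q_{i-1})f(v_i)\ge(a_iv_i-bv_{i-1})f(v_i)\ge a_iF(v_i)-bF(v_{i-1})+(a_i-b)\log^+v_i,
\]
and \eqref{conv} follows.
\end{proof}

\begin{proposition}\label{pest}
The solutions from Lemma~\ref{lex} satisfy
\begin{equation}\label{est}
\max_{1\le i\le n}\io\big(|q_i|+|\nabla u_i|^2\big)\dd x+\int_Q\big(\Pl(|\hat u_t|)+\Pl(|\hat s_t|)\big)\dd x\dd t\le C.
\end{equation}
\end{proposition}

\begin{proof}
Choosing $\vrt=u_i$ in \eqref{dis} and using $|u_i|\le U$ and \eqref{slope}, we get
\begin{equation}\label{grad}
\io|\nabla u_i|^2\dd x\le C+C\io|q_i|\dd x\le C+C'\io|v_i|\dd x.
\end{equation}
Next, by \eqref{dis} and the convention $q_0=0$,
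\begin{equation}\label{diff}
\io(q_i-q_{i-1})f(v_i)\dd x+(A_i-A_{i-1})(f(v_i))=
\begin{cases}-A_0(f(v_1))&\text{for } i=1,\\ 0&\text{for } i\ge2.\end{cases}
\end{equation}

To estimate the second term, write $\kappa(x,s_i)\nabla u_i=K_i\nabla w_i$ with $K_i=\kappa(x,s_i)/g'(u_i)$. We have $K_i\ge c:=\kappa_*/g^*$. Moreover, $|K_i-K_{i-1}|\le C\tau|v_i|$ by \eqref{bounds} and \eqref{slope}, because $\kappa$ and $1/g'$ are bounded and Lipschitz continuous. The gradient of $f(v_i)$ vanishes a.\,e.\ where $|v_i|\le1$. Elsewhere it equals $\nabla v_i/v_i^2$, and Young's inequality gives
\begin{align*}
(K_i\nabla w_i-K_{i-1}\nabla w_{i-1})\cdot\nabla f(v_i)
&=\big(\tau K_{i-1}\nabla v_i+(K_i-K_{i-1})\nabla w_i\big)\cdot\frac{\nabla v_i}{v_i^2}\\
&\ge\tau\Big(c\,\frac{|\nabla v_i|^2}{v_i^2}-C|\nabla w_i|\frac{|\nabla v_i|}{|v_i|}\Big)\ge-C'\tau|\nabla u_i|^2.
\end{align*}
On $\partial\Omega$ we have $(u_i-u_{i-1})f(v_i)\ge0$ and $|f(v_i)|\le1$. Therefore
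\begin{equation}\label{ell}
(A_i-A_{i-1})(f(v_i))\ge-C\tau\io|\nabla u_i|^2\dd x-\int_{t_{i-1}}^{t_i}\ipo\gamma|u_t^*|\dd\sigma\dd t.
\end{equation}

Let $m\le n$. We sum \eqref{diff} over $i=1,\dots,m$ and insert \eqref{A0}, \eqref{conv}, \eqref{ell}, and then \eqref{grad}. The terms $a_iF(v_i)$ telescope, and we obtain
\[
\io a_mF(v_m)\dd x+\beta\tau\sum_{i=1}^m\io|v_i|\log^+|v_i|\dd x\le C+C\tau\sum_{i=1}^m\io|v_i|\dd x.
\]
Since $Cy\le\frac\beta2y\log^+y+C'$ for $y\ge0$, the last sum can be absorbed. Both terms on the left are thus bounded independently of $m$ and $n$.

By \eqref{slope} and \eqref{fF} we have $|q_m|\le2a_mF(v_m)+C$. Together with \eqref{grad}, this bounds the maximum in \eqref{est}. On $(t_{i-1},t_i)$ we have $|\hat u_t|+|\hat s_t|\le C|v_i|$ by \eqref{slope}. As $\Pl(Cy)\le C'(1+y\log^+y)$, the integral over $Q$ is bounded as well.
\end{proof}

\section{A compact embedding}\label{comp}

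In view of \eqref{lip}, we need convergence which is uniform in time. The next lemma takes over the role of \cite[Proposition~6.1]{perme}. Its proof is an explicit form of the usual Ehrling interpolation argument.

\begin{lemma}\label{lcomp}
Let $\{y_k\}$ be bounded in $W^{1,1}(Q)$, and let $\int_Q\Pl(|\partial_ty_k|)\dd x\dd t\le R$ for all $k$. Then a subsequence converges in $L^1(\Omega;C[0,T])$.
\end{lemma}

\begin{proof}
By the Rellich theorem, we may assume that $\{y_k\}$ converges in $L^1(Q)$. Let $0<h<T$ and $M>0$. Each $t\in[0,T]$ lies in an interval $I\subset[0,T]$ of length $h$, and for $y\in W^{1,1}(0,T)$ we have
\[
|y(t)|\le\frac1h\int_I|y|\dd t'+\int_I|\partial_ty|\dd t'.
\]
We apply this to $y=(y_k-y_l)(x,\cdot)$ and estimate $p=|\partial_ty_k|$ and $p=|\partial_ty_l|$ by $p\le M+\Pl(p)/\log(1+M)$. Taking the maximum over $t$ and integrating over $\Omega$, we find
\[
\io\max_{[0,T]}|y_k-y_l|\dd x\le\frac1h\|y_k-y_l\|_{L^1(Q)}+2hM|\Omega|+\frac{2R}{\log(1+M)}.
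\]
Choose first $M$ large, then $h$ small, and finally $k,l$ large. This shows that $\{y_k\}$ is a Cauchy sequence in $L^1(\Omega;C[0,T])$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proo}

We now mark the interpolants with the index $n$ and pass to subsequences without relabeling. By \eqref{bounds} and \eqref{est}, Lemma~\ref{lcomp} applies to $\hat u\on$. Hence there is $u\in L^1(\Omega;C[0,T])$ such that
\[
\hat u\on(x,\cdot)\to u(x,\cdot)\quad\text{uniformly on $[0,T]$, for a.\,e.\ }x\in\Omega.
\]
In particular, $|u|\le U$ and \eqref{ic} holds. Since $\Pl$ is superlinear, \eqref{est} shows that $\hat u\on_t$ and $\hat s\on_t$ are uniformly integrable. By the Dunford--Pettis theorem, we may assume that they converge weakly in $L^1(Q)$. The limit of $\hat u\on_t$ is $u_t$, so $u$ is an input, and we put $s=G[u]$.

By \eqref{lip}, $G[\hat u\on](x,\cdot)\to s(x,\cdot)$ uniformly for a.\,e.\ $x$. Recall that $u_i$ and $s_i$ are the values of $\hat u\on$ and $G[\hat u\on]$ at $t_i$. As $u(x,\cdot)$ and $s(x,\cdot)$ are continuous, it follows that
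\[
\bar u\on\to u,\qquad\bar s\on\to s,\qquad\hat s\on\to s\qquad\text{boundedly a.\,e.\ in }Q.
\]
Together with \eqref{est}, this identifies the weak limits
\[
\hat s\on_t\rightharpoonup s_t\ \text{ in }L^1(Q),\qquad\bar u\on\rightharpoonup u\ \text{ in }L^2(0,T;W^{1,2}(\Omega)).
\]
Each bound in \eqref{est} defines a closed convex set in the respective space and is therefore inherited by the weak limits. This proves \eqref{reg1} and \eqref{reg2}.

For $\vrt\in W^{1,2}(\Omega)\cap L^\infty(\Omega)$ and $\eta\in L^\infty(0,T)$, equation \eqref{dis} gives
\[
\int_0^T\eta(t)\bigg(\io\big(\hat s\on_t\vrt+\kappa(x,\bar s\on)\nabla\bar u\on\cdot\nabla\vrt\big)\dd x+\ipo\gamma\big(\bar u\on-\bar u^{*(n)}\big)\vrt\dd\sigma\bigg)\dd t=0.
\]
Here $\kappa(x,\bar s\on)\nabla\vrt\to\kappa(x,s)\nabla\vrt$ strongly in $L^2(Q;\real^N)$ by dominated convergence. In $L^2(\partial\Omega\times(0,T))$, the traces of $\bar u\on$ converge weakly to that of $u$, and $\bar u^{*(n)}\to u^*$. We can thus pass to the limit in every term. Since $\eta$ is arbitrary, \eqref{weak} holds for each $\vrt$ and a.\,e.\ $t$.

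It remains to make the exceptional set of times independent of $\vrt$. Take a countable dense subset of $W^{1,2}(\Omega)$, and choose a common null set for the truncations of its elements at the levels $\pm k$, $k\in\mathbb N$. Every $\vrt\in W^{1,2}(\Omega)\cap L^\infty(\Omega)$ is the limit, a.\,e.\ and weakly in $W^{1,2}(\Omega)$, of a uniformly bounded sequence of such truncations. Identity \eqref{weak} is preserved in this limit, and Theorem~\ref{main} is proved.\qed

\end{document}
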